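\documentclass[11pt]{article}
\usepackage{times,amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\SZKL}{\mathsf{SZK}_{\mathsf L}}
\newcommand{\bS}{\mathbf{S}}
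\newcommand{\bX}{\mathbf{X}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\title{Sums of Independent Random Variables\\ with Sparse Collective Support Are Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how complex a sum of independent integer random variables can be when all the summands take values in one set $\A$ of polynomial size. De, Long and Servedio call such a distribution an \emph{$\A$-sum}, and they learn it in time doubly exponential in $k=|\A|$.

We show that $\A$-sums are universal. One efficiently decodable randomized encoding turns \emph{every} distribution sampled by polynomial-size branching programs into an $\A$-sum, up to exponentially small total variation distance, for a single set $\A$ of polynomial size. The theorem is unconditional, and it has three consequences:
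\begin{enumerate}
\item $\A$-sums can be learned in polynomial time if and only if all such distributions can be. For this question it makes no difference whether the learner knows $\A$.
\item If there is a one-way function in $\NC^1$, then no algorithm polynomial in $k$ learns $\A$-sums, even to distance $0.99$, and even if it only has to output a sampler.
\item Estimating the total variation distance between two explicitly given $\A$-sums is as hard as it is for two arbitrary branching-program samplers.
\end{enumerate}
Universality and the hardness of learning also hold for sums of independent nonnegative integer vectors of $\ell_1$ norm at most $3$. Our decoder errs with inverse polynomial probability, and we prove that this is unavoidable.
\end{abstract}

\section{Introduction}

Adding independent random variables tends to destroy complexity. The summands may be numerous and unrelated, but a limit theorem replaces their sum by a law with few parameters, and an algorithm that estimates these parameters has learned the sum. This principle has produced learning algorithms for sums of Bernoulli variables \cite{DDS12}, of variables in $\{0,\dots,k-1\}$ \cite{DDO13}, of random basis vectors \cite{DKT15,DDKT16,DKS16}, and of variables in an arbitrary set of $k$ integers \cite{DLS18}. Each class needed a more elaborate structure theorem than the one before it.

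We show that the principle fails for the last of these classes once $k$ is allowed to grow. Up to an efficient encoding, the class contains every distribution that can be sampled in logarithmic space.

We use the model of Kearns et al.~\cite{KMR94}. A learner receives independent draws from an unknown member of a known class. It must output a circuit that samples a distribution within total variation distance $\eps$ of the target. The hypothesis need not belong to the class, and the learner need not be able to compute its probabilities.

\medskip\noindent{\bf Our learning problem.}
Let $\A=\{a_1<\dots<a_k\}\subset\Z_{\ge0}$. An \emph{$\A$-sum of order $N$} is a random variable $\bS=\bX_1+\dots+\bX_N$ whose summands are independent and take values in $\A$. Its \emph{size} is $k+N+\lceil\log_2(a_k+1)\rceil$. A learner is \emph{efficient} if it achieves accuracy $\eps$ with probability $1-\delta$ in time polynomial in the size, $1/\eps$ and $1/\delta$. The algorithms cited above depend on $N$ at most through the cost of arithmetic. Allowing time polynomial in $N$ only strengthens our lower bounds.

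We compare $\A$-sums with a very broad class. A \emph{sampler of size $s$} is a map $\varphi:\{0,1\}^s\to\{0,1\}^s$ in which each output bit is computed by a branching program with at most $s$ nodes. Let $\cD_s$ be the class of laws of $\varphi(\bU)$, with $\bU$ uniform. Up to a polynomial change in $s$, this covers samplers given by Boolean formulas or $\NC^1$ circuits, and logarithmic-space samplers that may reread their random bits. For instance, it covers uniformly random labelled examples of any polynomial-size formula.

\subsection{Previous work}

Sums of independent variables in $\{0,\dots,k-1\}$ can be learned in time $\poly(k,1/\eps)$ \cite{DDO13}. Poisson multinomial distributions, whose summands are standard basis vectors of $\mathbb{R}^k$, can be learned from $\poly(k/\eps)$ samples \cite{DKT15}, but the algorithms of \cite{DKT15,DDKT16,DKS16} take time at least exponential in $k$. Daskalakis, De, Kamath and Tzamos \cite[Section 9]{DDKT16} pose the problem of understanding sums of more general integer random vectors.

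De, Long and Servedio \cite{DLS18} introduced $\A$-sums. They learn them with $\poly(1/\eps)$ samples when $k=3$. For fixed $k\ge4$ and small fixed $\eps$, they show that the worst-case sample complexity has order $\log\log a_k$. Their running time is
\[
(1/\eps)^{2^{O(k^2)}}\cdot(\log a_k)^{\poly(k)},
\]
and their lower bounds concern only the number of samples. They point out that a sum blends the contributions of its summands, and they compare this informally with the difficulty of learning DNF formulas.

Our tools come from the theory of randomized encodings \cite{IK02,AIK06a}. The closest results concern \emph{additive} randomized encodings \cite{HIKR23,BEG25}, in which each party encodes its input and the sum of the encodings reveals only a prescribed function of the inputs. Bitansky, Erabelli, Garg and Ishai \cite{BEGI25} proved that every function has such an encoding with statistical security. A party in that model may use polynomially many random bits. Its message can therefore have exponential support, and one party could sample any member of $\cD_s$ alone. Our summands have only logarithmically many bits of entropy, and this restriction is the source of the difficulty.

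\subsection{The questions we consider and our structural results}

Can $\A$-sums be learned in time polynomial in $k$, as they can when $\A$ is an interval? More basically, which distributions can be represented inside such a sum? We answer the second question, and the answer to the first follows from it.

An \emph{encoding} is a pair consisting of a randomized map $\Enc$ and a deterministic map $\Dec$. It has \emph{decoding error $\eps$} if $\Pr[\Dec(\Enc(y))\ne y]\le\eps$ for every $y$.

\begin{theorem}[Universality of $\A$-sums]\label{thm:main}
There is a randomized algorithm which, given $s$, $\lambda$ and $\eps$, runs in time $\poly(s,\lambda,1/\eps)$ and outputs a set $\A\subset\Z_{\ge0}$, an integer $N\le\poly(s,\lambda,1/\eps)$, and circuits for an encoding $(\Enc,\Dec)$ of $\{0,1\}^s$ into $\Z$. With probability at least $1-2^{-\lambda}$:
\begin{enumerate}
\item the encoding has decoding error $\eps$; and
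\item for every $\bD\in\cD_s$ there is an $\A$-sum $\bS_\bD$ of order $N$ with $\dtv(\Enc(\bD),\bS_\bD)\le2^{-\lambda}$.
\end{enumerate}
The probability tables of the summands of $\bS_\bD$ can be computed in time $\poly(s,\lambda,1/\eps)$ from a sampler for $\bD$ and the coins of the algorithm.
\end{theorem}

Neither $\A$ nor the encoding depends on $\bD$. So a draw from an unknown $\bD$ can be converted into a draw from $\bS_\bD$, and back. The error $2^{-\lambda}$ is small enough that the first conversion can be applied to any polynomial number of draws.

The large integers in $\A$ can be traded for short vectors.

\begin{theorem}[Universality of short vectors]\label{thm:vec}
Theorem~\ref{thm:main} also holds with $\Z^d$ in place of $\Z$ and with $\A\subseteq\{a\in\Z_{\ge0}^d:\|a\|_1\le3\}$. Here $d\le\poly(s,\lambda,1/\eps)$ and $N\le2^{O(\lambda)}\poly(s,1/\eps)$, and repeated summands are listed with their multiplicities.
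\end{theorem}

The two errors in Theorem~\ref{thm:main} have different costs: the size is polynomial in the logarithm of one and in the reciprocal of the other. This asymmetry is necessary.

\begin{proposition}\label{prop:tight}
Let $s\ge3$ and $n=\lfloor(s-1)/2\rfloor$. Any $\A$, $N$ and encoding with the two properties in Theorem~\ref{thm:main}, efficient or not, satisfy
\[
2\eps+3\cdot2^{-\lambda}+|\A|^2\,2^{-n}\ \ge\ \frac1{2N}.
\]
\end{proposition}

\subsection{Our lower bounds}

Learning $\A$-sums is a complete problem.

\begin{theorem}[Completeness]\label{thm:complete}
The following are equivalent.
\begin{enumerate}
\item[(i)] There is an efficient learner for $\A$-sums that is given $\A$ and $N$.
\item[(ii)] There is an efficient learner for $\A$-sums that is given only a bound on the size.
\item[(iii)] $\cD_s$ can be learned in time $\poly(s,1/\eps,1/\delta)$.
\end{enumerate}
\end{theorem}

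Hardness then follows from a general assumption. It is implied, for example, by the standard hardness assumptions for factoring, discrete logarithms or lattice problems \cite{AIK06a}.

\begin{theorem}[Hardness of learning a sampler]\label{thm:hard}
Suppose that there is a one-way function in $\NC^1$, and fix $\gamma\in(0,1)$. No algorithm that is given $\A$ and $N$ and runs in time polynomial in the size can learn every $\A$-sum to accuracy $1-\gamma$ with probability $\gamma$. The same holds for sums of $N$ independent vectors in $\Z_{\ge0}^d$ of $\ell_1$ norm at most $3$, and time $\poly(d,\log N)$.

If there are subexponentially secure pseudorandom functions in $\NC^1$, then for some $c>0$ the statement about $\A$-sums extends to time $2^{k^c}\poly(N,\log a_k)$.
\end{theorem}

The obstacle is computational. The hard family of $\A$-sums has at most $2^k$ members, so hypothesis selection \cite{DL01} learns it from $O(k/\eps^2)$ samples.

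Our last result concerns sums whose summands are given explicitly. The distance between two tuples of independent variables has a fully polynomial randomized approximation scheme \cite{FGJW23}. Adding up the coordinates changes the problem.

\begin{theorem}[Distance and entropy]\label{thm:tv}
Estimating the total variation distance between two $\A$-sums given by their probability tables, to additive error $\eps$ in time $\poly(\text{input length},1/\eps)$, is equivalent under randomized reductions to the same task for two samplers of size $s$. Estimating the Shannon entropy of an $\A$-sum to within one bit is $\SZKL$-hard under randomized Turing reductions.
\end{theorem}

Here $\SZKL$ is the class of problems with statistical zero-knowledge proofs whose verifier and simulator use logarithmic space \cite{DGRV11}. It contains graph isomorphism and quadratic residuosity.

\medskip\noindent{\bf Discussion.}
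Any efficient method for $\A$-sums with growing $k$, whatever limit theorem it rests on, is also a method for all of $\cD_s$. The polynomial in Theorem~\ref{thm:main} has a very large degree, which we have not tried to reduce, and our results say nothing about constant $k$. We leave open whether two-point summands suffice in Theorem~\ref{thm:main}, and whether branching programs can be replaced there by general circuits. We also do not settle the complexity of learning Poisson multinomial distributions, which is the case of $\ell_1$ norm $1$.

\medskip\noindent{\bf Organization.}
Section~\ref{sec:tech} explains the construction, and Section~\ref{sec:prelim} states the results that we use. Sections~\ref{sec:lock} and~\ref{sec:prod} contain the two main steps. Section~\ref{sec:univ} proves universality, and Section~\ref{sec:lower} proves the lower bounds.

\section{Techniques}\label{sec:tech}

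\noindent{\bf The difficulty.}
Anyone who sees a draw $\bS$ can list the $k^2$ numbers $\bS-a+a'$ with $a,a'\in\A$. This list contains every value obtainable by redrawing one summand. Suppose that a random bit of the sampler were stored in one summand, or as a parity of bits stored in several. Decoding the list would then reveal the output of the sampler on a second seed. For labelled examples of a pseudorandom function, one draw must reveal no such thing. Applebaum, Ishai and Kushilevitz \cite{AIK09} used this kind of malleability to rule out signatures and message authentication with constant input locality.

So a single change must rarely affect the seed, and decoding must already have failed whenever a change would affect it.

\medskip\noindent{\bf The seed is a vector of majorities.}
By \cite{IK02} we may assume that the sampler is a cubic polynomial map $f$ over $\F_2$. Each variable $x_i$ will be the majority of $V$ independent fair bits, called votes. No summand knows $x_i$, so a summand that needs it guesses it with a fresh fair bit. We publish the pairwise XORs of the votes and guesses for $x_i$, which is possible because XOR is a sum. This tells the decoder which guesses are right, and it says nothing about $x_i$. Every monomial of $f$ is evaluated many times on guesses. We must reveal the evaluations whose guesses are all right and hide the others.

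\medskip\noindent{\bf A lock with no dealer.}
For each variable we take two random vectors $K^0,K^1$. An evaluation that guessed $b$ is masked by a bit of $K^b$, and a vote for $b$ publishes a different bit of $K^b$. We also publish parity checks, chosen so that slightly more than $V/2$ votes determine the vector while $V/2$ votes reveal nothing about the masks. The winning side usually leads by about $\sqrt V$, which is enough. In a near tie the decoder loses information, but the losing side stays hidden.

Combining such a lead with ramp secret sharing is an idea of Agrawal et al.~\cite{AIK20}. In their setting a sender prepares correlated shares. We have no sender, which is why the checks must be published. Publishing them under the names $K^0$ and $K^1$ would reveal $x_i$, since the bits of the winning side would be consistent with only one set of checks. Instead, each check makes its own guess and publishes its two values in the order given by that guess. The published votes and checks are then unchanged if we exchange $K^0$ with $K^1$ and flip every vote and guess. The checks can be made sparse, so each guess multiplies only a bounded number of other bits.

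\medskip\noindent{\bf Removing the products.}
It remains to obtain a product of bits held by two different summands. We use the zero-or-uniform test of \cite{HIKR23} to build a gadget that protects one side perfectly, in the spirit of \cite{BEG25}. We reduce its leakage on the other side by secret sharing, following the strategy of \cite{BEGI25}. A linear code lets us reach leakage and error $\delta$ with $O(\log(1/\delta))$ random bits, which keeps the supports polynomial. Only votes and guesses can leak. Their leakage is harmless once each variable of $f$ has been split into many XOR shares.

\section{Preliminaries}\label{sec:prelim}

We identify random variables with their laws, and $\bU$ denotes a uniform bit string of the appropriate length. We assume that $0<\eps\le1/2$ and that $\lambda$ is a positive integer. Applying the same randomized map to two random variables does not increase their total variation distance. If an encoding has decoding error $\eps$, then $\dtv(\Dec(\Enc(\bD)),\bD)\le\eps$ for every $\bD$. Decoding errors add under composition.

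A map $f:\F_2^n\to\F_2^m$ is \emph{cubic} if its coordinates have the form
\[
f_o(x)=\sum_{T\subseteq[n],\,|T|\le3}c_{o,T}\,x^T,\qquad\text{where } x^T=\prod_{i\in T}x_i .
\]

\begin{fact}[\cite{IK02}; see also \cite{AIK06a}]\label{fact:IK}
Given branching programs for the output bits of a function $h$, one can construct in polynomial time a cubic map $\hat h(\xi,r)$, a randomized circuit $\Sim$ and a circuit $\Rec$ with the following properties. For every $\xi$, the laws of $\hat h(\xi,\bU)$ and $\Sim(h(\xi))$ are equal, and $\Rec(\hat h(\xi,r))=h(\xi)$ for every $r$.
\end{fact}

The next fact is used only for Theorem~\ref{thm:hard}. Cryptographic primitives are uniformly computable and secure against polynomial-size circuits. A one-way function in $\NC^1$ gives a pseudorandom generator in $\NC^0$ \cite{HRV13,AIK06a}. Such a generator gives pseudorandom functions \cite{GGM86}, and it satisfies the hypothesis of \cite{AIK06b}.

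\begin{fact}[\cite{HRV13,GGM86,AIK06b}]\label{fact:comp}
Suppose that there is a one-way function in $\NC^1$. Then there is a pseudorandom function family $\Gamma_\kappa:\{0,1\}^n\to\{0,1\}^n$ with keys $\kappa\in\{0,1\}^n$. Moreover, every polynomial-time function $h$ has polynomial-time constructible $\hat h$, $\Sim$ and $\Rec$ such that $\hat h$ is cubic and, for every sequence of inputs $\xi$:
\begin{enumerate}
\item $\Rec(\hat h(\xi,\bU))=h(\xi)$ except with negligible probability;
\item polynomial-size circuits distinguish $\hat h(\xi,\bU)$ from $\Sim(h(\xi))$ with negligible advantage.
\end{enumerate}
\end{fact}

\section{From cubic maps to sparse bilinear maps}\label{sec:lock}

\begin{definition}
Consider two sets of bits, \emph{switches} $z_j$ and \emph{pads} $p_l$, with the switches divided into groups $G$ of at most three. A \emph{sparse bilinear map} has the form
\begin{equation}\label{eq:sb}
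F(z,p)=\sum_G\phi_G(z_G)+\sum_l p_l\,u_l+\sum_{(j,l)\in E}z_j\,p_l\,u_{jl}\ \in\ \F_2^M .
\end{equation}
Here the $\phi_G$ are arbitrary functions into $\F_2^M$, the $u_l$ and $u_{jl}$ are fixed vectors, and each group and each pad meets at most six \emph{edges} $(j,l)\in E$. An empty group is allowed and contributes a constant.
\end{definition}

The following lemma is all that later sections need from this one.

\begin{lemma}\label{lem:sparse}
Suppose that $n2^{-\mu/2}\le\eps/8$. A randomized construction, which takes time $\poly(n,m,\mu,1/\eps)$ and succeeds with probability at least $1-2^{1-\mu/2}$, produces an encoding $(\Enc_1,\Dec_1)$ of $\F_2^m$ into $\F_2^M$ and an efficient rule that turns each cubic $f:\F_2^n\to\F_2^m$ into a sparse bilinear map $F_f$, such that:
\begin{enumerate}
\item The decoding error is $\eps/2$.
\item Only the functions $\phi_G$ depend on $f$, each through at most one coefficient of $f$.
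\item There are efficient maps $x(\cdot)$ and $e(\cdot)$ and indices $i(j)\in[n]$, independent of $f$, with
\[
z_j=x(z)_{i(j)}+e(F_f(z,p))_j\qquad\text{for all }z,p,j .
\]
\item For uniform $(z,p)$, the vector $x=x(z)$ is uniform on $\F_2^n$, and
\[
\dtv\Big(\big(x,F_f(z,p)\big),\ \big(x,\Enc_1(f(x))\big)\Big)\le n2^{-\mu/2}.
\]
\item $\Enc_1(y)$ is obtained from $\Enc_1(0)$ by adding $y$ to $m$ fixed coordinates that $e(\cdot)$ does not read.
\end{enumerate}
\end{lemma}

\subsection{Locks}

Fix a number $\ell$ of keys and an odd number $V=2V'+1$ of voters. Put $V''=V'+\ell+\mu$, and choose $g_1,\dots,g_V\in\F_2^{V''}$ independently and uniformly. Build an XOR circuit of size $O(VV'')$ that maps $\xi\in\F_2^{V''}$ to $(\langle g_v,\xi\rangle)_{v\in[V]}$. Using copy gates, arrange that each gate has fan-in and fan-out at most two and that the $V$ outputs are distinct non-input gates.

Let $L$ be the set of all gates, including the inputs. For $\tau\in[\ell]$ let $\key(\tau)$ be the $\tau$-th input gate, and for $v\in[V]$ let $\sh(v)$ be the $v$-th output gate. A \emph{check} is the set consisting of a non-input gate and the gates that feed it. Each check has at most three gates, and each gate lies in at most three checks.

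For $K\in\F_2^L$ and a check $C$, write $K(C)=\sum_{l\in C}K(l)$. Call $K$ \emph{consistent} if $K(C)=0$ for all $C$. The consistent vectors are exactly the evaluations of the circuit. For $J\subseteq[V]$, let $\mathcal K_J$ be the space of consistent vectors that vanish at $\sh(v)$ for all $v\in J$. We say that:
\begin{itemize}
\item $J$ \emph{opens} the lock if $\mathcal K_J=\{0\}$;
\item $J$ is \emph{blind} if $K\mapsto(K(\key(\tau)))_{\tau\in[\ell]}$ maps $\mathcal K_J$ onto $\F_2^\ell$.
\end{itemize}

\begin{lemma}\label{lem:lock}
With probability at least $1-2^{1-\mu/2}$, the vectors $g_v$ have the following property. If $J$ is the set of positions that hold the majority value among $V$ fair bits, then
\[
\Pr\big[[V]\setminus J\text{ is not blind}\big]\le2^{-\mu/2},\qquad
\Pr[J\text{ does not open the lock}]\le2^{-\mu/2}+\frac{2(\ell+2\mu)}{\sqrt V}.
\]
\end{lemma}

\begin{proof}
By a union bound, $a$ uniform vectors in $\F_2^b$ are linearly dependent with probability at most $2^{a-b}$, and they fail to span with probability at most $2^{b-a}$.

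Fix $J$. Its complement has at most $V'$ elements. Except with probability $2^{-\mu}$, the vectors $g_v$ with $v\notin J$ are independent after restriction to the last $V'+\mu$ coordinates. In that case every choice of $\xi_1,\dots,\xi_\ell$ extends to a vector $\xi$ orthogonal to all of them, so the complement is blind. If $|J|\ge V''+\mu$, then except with probability $2^{-\mu}$ the vectors $g_v$ with $v\in J$ span, so $J$ opens the lock.

Average over $J$ and apply Markov's inequality to each of these two failure events. Except with probability $2\cdot2^{-\mu/2}$ over the $g_v$, each has probability at most $2^{-\mu/2}$ over $J$. Finally, there are fewer than $\ell+2\mu$ possible values of $|J|$ below $V''+\mu$, and each has probability at most $2\binom V{V'}2^{-V}\le2/\sqrt V$.
\end{proof}

\subsection{The construction}

Let $R$ be the least integer with $m(n+1)^3(7/8)^R\le\eps/8$. A \emph{trial} is a triple $\tau=(o,T,r)$ with $o\in[m]$, $T\subseteq[n]$, $|T|\le3$ and $r\in[R]$. Let $\ell$ be the number of trials, and identify the trials with $[\ell]$. Let $V$ be the least odd integer with $2n(\ell+2\mu)/\sqrt V\le\eps/8$. Draw a lock with these parameters, and assume that it satisfies Lemma~\ref{lem:lock}. This is the only random step of the construction.

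\medskip\noindent{\bf Switches.}
The switches $j$ with $i(j)=i$ are said to be \emph{attached} to the variable $i$. They are $z_{i,v}$ for each voter $v$, $z_{i,C}$ for each check $C$, and $z_{i,\tau}$ for each trial $\tau=(o,T,r)$ with $i\in T$. The switches of one trial form a group. Every other switch is a group by itself.

\medskip\noindent{\bf Pads.}
The pads are the coordinates of two vectors $K_i^0,K_i^1\in\F_2^L$ for each $i\in[n]$, together with a bit $\rho_{o,T}$ for each pair $(o,T)$.

\medskip\noindent{\bf Outputs.}
The coordinates of $F_f$ are:
\begin{enumerate}
\item[(a)] $z_j+z_{j'}$, for every two switches attached to the same variable;
\item[(b)] $K_i^{z_{i,C}}(C)$ and $K_i^{1+z_{i,C}}(C)$, in this order, for every $i$ and every check $C$;
\item[(c)] $K_i^{z_{i,v}}(\sh(v))$, for every $i$ and every voter $v$;
\item[(d)] $\displaystyle c_{o,T}\prod_{i\in T}z_{i,\tau}+\rho_{o,T}+\sum_{i\in T}K_i^{z_{i,\tau}}(\key(\tau))$, for every trial $\tau=(o,T,r)$;
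\item[(e)] $\sum_T\rho_{o,T}$, for every $o\in[m]$.
\end{enumerate}

Since $K^z(l)=K^0(l)+zK^0(l)+zK^1(l)$, this map has the form \eqref{eq:sb}. The group of a voter meets two edges, and the group of a check or a trial meets at most six. A pad meets at most four edges: up to three from checks, and at most one from a voter or a trial. The coefficient $c_{o,T}$ occurs only in the functions $\phi_G$ of the trials $(o,T,r)$. This proves part 2 of Lemma~\ref{lem:sparse}.

\subsection{Proof of Lemma~\ref{lem:sparse}}

Let $x_i$ be the majority of $z_{i,1},\dots,z_{i,V}$. Put
\[
e_j=z_j+x_{i(j)},\qquad P_i=K_i^{x_i},\qquad Q_i=K_i^{1+x_i}.
\]
The bit $e_j$ is the majority of the bits $z_j+z_{i(j),v}$ over $v\in[V]$, so it can be computed from (a). This proves part 3.

Now let $(z,p)$ be uniform. Flipping all switches attached to $i$ flips $x_i$ and leaves $e$ and the other coordinates of $x$ unchanged. Hence $x$ is uniform and independent of $e$. For each $z$, the pair $(P_i,Q_i)$ is a reordering of $(K_i^0,K_i^1)$. So the vectors $P_i,Q_i$ are uniform and independent, and they are independent of $(x,e,\rho)$.

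Call a trial \emph{good} if $e_{i,\tau}=0$ for all $i\in T$, and \emph{bad} otherwise. Put $b_{o,T}=c_{o,T}x^T+\rho_{o,T}$. In the new variables the outputs are:
\begin{enumerate}
\item[(a$'$)] $e_j+e_{j'}$;
\item[(b$'$)] $(P_i(C),Q_i(C))$ if $e_{i,C}=0$, and $(Q_i(C),P_i(C))$ otherwise;
\item[(c$'$)] $P_i(\sh(v))$ if $e_{i,v}=0$, and $Q_i(\sh(v))$ otherwise;
\item[(d$'$)] $b_{o,T}+\sum_{i\in T}P_i(\key(\tau))$ for a good trial, and for a bad trial a sum that includes at least one term $Q_i(\key(\tau))$;
\item[(e$'$)] $f_o(x)+\sum_Tb_{o,T}$.
\end{enumerate}

\noindent{\bf The encoder.}
On input $y$, the map $\Enc_1$ draws $e$ from its law above, by drawing fresh switches, and draws all $P_i$, $Q_i$ and $b_{o,T}$ uniformly. It outputs (a$'$)--(e$'$), with a fresh fair bit for each bad trial and with $y_o$ in place of $f_o(x)$. It does not use $f$, and part 5 is immediate.

\medskip\noindent{\bf The distribution of the outputs.}
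Let $J_i=\{v:e_{i,v}=0\}$. By Lemma~\ref{lem:lock}, all the sets $[V]\setminus J_i$ are blind except with probability $n2^{-\mu/2}$. Condition on values of $x$, $e$, $\rho$ and $P_1,\dots,P_n$ for which they are all blind.

Outside the bad trials, the outputs depend on $Q_i$ only through the linear map
\[
\Lambda_i(Q_i)=\Big(\big(Q_i(C)\big)_C,\ \big(Q_i(\sh(v))\big)_{v\notin J_i}\Big),
\]
whose kernel is $\mathcal K_{[V]\setminus J_i}$. Given $\Lambda_i(Q_i)$, the vector $Q_i$ is uniform on a coset of this kernel. By blindness, its $\ell$ key bits are then independent and uniform. The $Q_i$ are independent, and each bad trial contains a key bit of some $Q_i$ that occurs in no other trial. So, given all the other outputs, the outputs of the bad trials are independent fair bits.

Therefore, replacing these outputs by fresh bits changes the joint law of $(x,F_f)$ by at most $n2^{-\mu/2}$. The bits $b_{o,T}$ are uniform and independent of $(x,e,P,Q)$, because the bits $\rho_{o,T}$ are. After the replacement, the joint law is thus exactly that of $(x,\Enc_1(f(x)))$. This proves part 4.

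\medskip\noindent{\bf The decoder.}
The decoder computes $e$ from (a$'$). From (b$'$) and (c$'$) it reads $P_i(C)$ for every check and $P_i(\sh(v))$ for every $v\in J_i$. If $J_i$ opens the lock, these linear equations determine $P_i$. If every $P_i$ is determined and every pair $(o,T)$ has a good trial, then (d$'$) gives all the $b_{o,T}$, and (e$'$) gives $y$. Otherwise the decoder outputs $0$.

Given the votes, the trials are good independently, each with probability at least $1/8$. For every $y$, the probability of failure is therefore at most
\[
n2^{-\mu/2}+\frac{2n(\ell+2\mu)}{\sqrt V}+m(n+1)^3(7/8)^R\ \le\ \frac{3\eps}8 .
\]
This proves part 1 and completes the proof. \qed

\section{From sparse bilinear maps to sums of independent vectors}\label{sec:prod}

We now assign one summand to each group and one to each pad. Their sum will reveal $F(z,p)$ and a few random switches, and nothing else.

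\begin{lemma}\label{lem:prod}
Let $F$ be a sparse bilinear map and let $0<\delta\le1/2$. In time polynomial in $1/\delta$ and the size of $F$, one can construct independent random vectors $\bZ_G,\bZ_l\in\F_2^{M'}$, each with support of size $\poly(1/\delta)$, a randomized map $\Psi(\zeta,z)$ and a deterministic map $\Delta$, such that:
\begin{enumerate}
\item $\sum_G\bZ_G+\sum_l\bZ_l$ has the same law as $\Psi(F(z,p),z)$ for uniform $(z,p)$.
\item $\Pr[\Delta(\Psi(\zeta,z))\ne\zeta]\le|E|\delta$ for all $\zeta\in\F_2^M$ and all $z$.
\item $\Psi$ begins by drawing a string $w$ independently of its input. This string \emph{exposes} each edge independently, with probability at most $\delta$. Given $w$, the law of $\Psi(\zeta,z)$ depends on $z$ only through the switches on exposed edges.
\item The function $\phi_G$ affects only the law of $\bZ_G$. It does not affect $\Psi$, $\Delta$ or any other summand.
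\end{enumerate}
\end{lemma}

\subsection{A short code}

Let $H\in\F_2^{(t/4)\times t}$ and $\sigma\in\F_2^t$. Call $w\in\F_2^t$ \emph{safe} if some $\nu\in\ker H$ has $\langle\sigma,\nu\rangle=1$ and vanishes on the support of $w$.

\begin{lemma}\label{lem:code}
If $t$ is a positive multiple of $100$, then in time $2^{O(t)}$ one can find $H$ and $\sigma$ such that every nonzero vector in $\ker H$ has weight greater than $t/50$, and at most a $2^{-t/100}$ fraction of the vectors $w$ are unsafe.
\end{lemma}

\begin{proof}
Identify $\F_2^t$ with the field of order $2^t$. Choose $\theta$ and $\sigma$ independently and uniformly, and let $H\nu$ be the first $t/4$ coordinates of the product $\theta\nu$. Each nonzero $\nu$ lies in $\ker H$ with probability $2^{-t/4}$. The binary entropy of $1/50$ is less than $0.15$, so at most $2^{0.15t}$ vectors have weight at most $t/50$. Hence the first property fails with probability at most $2^{-t/10}$.

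The vectors of $\ker H$ that vanish on the support of $w$ form a space of dimension at least $3t/4-|w|$. The vector $w$ is unsafe exactly when $\sigma$ is orthogonal to this space. The expected fraction of unsafe vectors is therefore at most
\[
\mathbb{E}_w\,2^{|w|-3t/4}=2^{t/4}(3/4)^t\le2^{-t/10}.
\]
By Markov's inequality, the second property fails with probability at most $2^{-0.09t}$. The two failure probabilities sum to less than $1$, so a search over all $(\theta,\sigma)$ succeeds.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:prod}}

Let $t=100\lceil\log_2(1/\delta)\rceil$, and take $H$ and $\sigma$ from Lemma~\ref{lem:code}. Since a safe vector exists, both of the sets
\[
\Omega_b=\{\alpha\in\ker H:\langle\sigma,\alpha\rangle=b\},\qquad b\in\F_2,
\]
are nonempty. The space $\F_2^{M'}$ has a \emph{main register} of $M$ bits. For each edge it also has a \emph{syndrome register} of $t/4$ bits and $2t$ \emph{cells} of $11$ bits, indexed by $(r,a)\in[t]\times\F_2$.

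\medskip\noindent{\bf The summand of a group $G$.}
Draw $z_G$ uniformly and write $\phi_G(z_G)$ in the main register. For each edge $(j,l)$ with $j\in G$, draw $\alpha^{jl}$ uniformly from $\Omega_{z_j}$. In cell $(r,a)$ of that edge, write $0$ if $a=\alpha^{jl}_r$, and write a fresh uniform string otherwise.

\medskip\noindent{\bf The summand of a pad $l$.}
Draw $p_l$ uniformly. For each edge $(j,l)$, draw $\beta^{jl}\in\F_2^t$ uniformly and write $H\beta^{jl}$ in its syndrome register. In cell $(r,a)$ of that edge, write $0$ if $ap_l+\beta^{jl}_r=1$, and write a fresh uniform string otherwise. In the main register, write
\[
p_lu_l+\sum_{j:(j,l)\in E}\langle\sigma,\beta^{jl}\rangle\,u_{jl}.
\]

All other coordinates of these summands are zero. Each summand uses at most $3+6\cdot23t$ random bits, so its support has size $\poly(1/\delta)$ and its probability table can be found by enumeration.

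\medskip\noindent{\bf The law of the sum.}
Put $w^{jl}=p_l\alpha^{jl}+\beta^{jl}$. These vectors are uniform and independent, and they are independent of $(z,p,\alpha)$. They satisfy
\[
H\beta^{jl}=Hw^{jl},\qquad\langle\sigma,\beta^{jl}\rangle=z_jp_l+\langle\sigma,w^{jl}\rangle .
\]
Both summands are forced to write $0$ in cell $(r,a)$ exactly when $a=\alpha_r^{jl}$ and $w_r^{jl}=1$. So, with $\zeta=F(z,p)$, the sum of all the summands is as follows:
\begin{itemize}
\item the main register holds $\zeta+\sum_{(j,l)\in E}\langle\sigma,w^{jl}\rangle u_{jl}$;
\item the syndrome register of $(j,l)$ holds $Hw^{jl}$;
\item cell $(r,a)$ of $(j,l)$ holds $0$ if $w_r^{jl}=1$ and $a=\alpha_r^{jl}$, and holds an independent uniform string otherwise.
\end{itemize}
For arbitrary $\zeta$ and $z$, let $\Psi(\zeta,z)$ draw uniform $w^{jl}\in\F_2^t$ and $\alpha^{jl}\in\Omega_{z_j}$, and then fill in the registers and cells by these three rules. Parts 1 and 4 follow.

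\medskip\noindent{\bf Exposure.}
Declare the edge $(j,l)$ exposed if $w^{jl}$ is unsafe. This has probability at most $2^{-t/100}\le\delta$. The map $\Psi$ uses $\alpha^{jl}$ only through its restriction to the support of $w^{jl}$. If $w^{jl}$ is safe with witness $\nu$, then adding $\nu$ is a bijection from $\Omega_0$ to $\Omega_1$ that preserves this restriction. So the law of the restriction does not depend on $z_j$. This proves part 3.

\medskip\noindent{\bf Decoding.}
Fix an edge and drop the superscripts. Set $\hat w_r=1$ if cell $(r,0)$ or cell $(r,1)$ holds $0$, and set $\hat w_r=0$ otherwise. If $w_r=1$ then $\hat w_r=1$. If $w_r=0$ then $\hat w_r=1$ with probability at most $2^{-10}$, independently for different $r$. The probability of at least $t/100$ errors is thus at most
\[
\binom t{t/100}2^{-10t/100}\le\Big(\frac{272}{1024}\Big)^{t/100}\le\delta .
\]
With fewer errors, $\hat w+w$ is the unique vector of weight at most $t/100$ with syndrome $H\hat w+Hw$, by the first property in Lemma~\ref{lem:code}. The map $\Delta$ finds this vector by search, which recovers $w$. After doing so for every edge, it subtracts $\sum\langle\sigma,w^{jl}\rangle u_{jl}$ from the main register. A union bound proves part 2. \qed

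\section{Universality: Proofs of Theorems~\ref{thm:main} and~\ref{thm:vec}}\label{sec:univ}

\subsection{Sums over $\F_2$}

\begin{lemma}\label{lem:binary}
A randomized construction, which takes time $\poly(n_0,m,\lambda,1/\eps)$ and succeeds with probability at least $1-2^{-\lambda}$, produces a set $\cU\subseteq\F_2^{M'}$, an integer $N_0\le\poly(n_0,m,\lambda,1/\eps)$, and an encoding $(\Enc_2,\Dec_2)$ of $\F_2^m$ into $\F_2^{M'}$ with decoding error $\eps$. For every cubic $f^\circ:\F_2^{n_0}\to\F_2^m$ there are independent $\cU$-valued vectors $\bZ_1,\dots,\bZ_{N_0}$, with efficiently computable tables, such that
\[
\dtv\big(\bZ_1+\dots+\bZ_{N_0},\ \Enc_2(f^\circ(\bU))\big)\le2^{-\lambda}/4 .
\]
For every $y$, the law of $\Enc_2(y)$ is a translate of the law of $\Enc_2(0)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the least positive integer with $n_0\mu2^{-\mu/2}\le\eps2^{-\lambda}/8$, and let $n=n_0\mu$. Divide $[n]$ into $n_0$ blocks of size $\mu$, and let $f(x)$ be $f^\circ$ applied to the parities of the blocks. Then $f$ is cubic, and $f(\bU)$ has the law of $f^\circ(\bU)$.

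Apply Lemma~\ref{lem:sparse}, which fails with probability at most $2^{1-\mu/2}\le2^{-\lambda}$. Then apply Lemma~\ref{lem:prod} to $F_f$ with $\delta=\eps/(2|E|)$. As $f$ varies, each summand has at most two possible laws. Let $\cU$ be the union of all their supports.

For $x\in\F_2^n$ write $\Psi'(\zeta,x)=\Psi(\zeta,z)$, where $z_j=x_{i(j)}+e(\zeta)_j$. Define
\[
\Enc_2(y)=\Psi'(\Enc_1(y),x'),\qquad\Dec_2=\Dec_1\circ\Delta,
\]
where $x'\in\F_2^n$ is fresh and uniform. The decoding error is at most $\eps/2+|E|\delta=\eps$. The claim about translates follows from part 5 of Lemma~\ref{lem:sparse}, because $\Psi$ simply adds $\zeta$ to its main register.

Let $x$ be uniform. By part 1 of Lemma~\ref{lem:prod} and parts 3 and 4 of Lemma~\ref{lem:sparse}, the sum of the $\bZ_i$ is within $n2^{-\mu/2}$ of $\Psi'(\Enc_1(f(x)),x)$. It remains to replace the second argument by $x'$.

Condition on $w$, and let $I\subseteq[n]$ be the set of indices $i(j)$ over all exposed edges $(j,l)$. Given $w$, the law of $\Psi'(\zeta,x)$ depends on $x$ only through $x_I$. If $I$ contains no whole block, then the block parities of $x$ are independent of $x_I$. In that case $(f(x),x_I)$ and $(f(x),x'_I)$ have the same law, and the replacement changes nothing.

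The events $i\in I$ involve disjoint sets of edges, so they are independent. Each has probability at most $|E|\delta\le1/2$. Hence $I$ contains a block with probability at most $n_02^{-\mu}$. The total distance is at most $n2^{-\mu/2}+n_02^{-\mu}\le2^{-\lambda}/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent{\bf From samplers to cubic maps.}
Let $h(\varphi,\xi)=\varphi(\xi)$ be the function that evaluates a sampler of size $s$, given its description. It is computable in logarithmic space, so it has efficiently constructible branching programs of size $\poly(s)$. Apply Fact~\ref{fact:IK} to $h$. The circuits $\Sim$ and $\Rec$ depend only on $s$. Every $y\in\{0,1\}^s$ is a value of $h$, so $(\Sim,\Rec)$ is an encoding with no decoding error.

If $\varphi$ samples $\bD$, then $f^\circ(\xi,r)=\hat h((\varphi,\xi),r)$ is a cubic map, and $f^\circ(\bU)$ has the law of $\Sim(\bD)$. Its numbers of inputs and outputs depend only on $s$. Apply Lemma~\ref{lem:binary}, and let $\bZ=\sum_i\bZ_i\in\F_2^{M'}$.

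\medskip\noindent{\bf From $\F_2^{M'}$ to $\Z$.}
Let $b=\lambda+\lceil\log_2(M'N_0)\rceil$ and $B=2^{b+2}$. Let $\bY_1,\dots,\bY_{M'}$ be independent and uniform on $\{0,\dots,2^b-1\}$. Regard the $\bZ_i$ as integer vectors with entries $0$ and $1$, and let $\bW$ be their sum over $\Z$. Define
\[
\bS_\bD=\sum_{j=1}^{M'}B^{j-1}(\bW_j+2\bY_j),\qquad
\Enc_3(\zeta)=\sum_{j=1}^{M'}B^{j-1}(\zeta_j+2\bY_j).
\]
The binary digits of the $\bY_j$ are independent. So $\bS_\bD$ is an $\A$-sum of order $N=N_0+M'b$, where
\[
\A=\{0\}\ \cup\ \Big\{\sum_jB^{j-1}u_j:u\in\cU\Big\}\ \cup\ \{2^rB^{j-1}:r\in[b],\ j\in[M']\}.
\]
All the digits $\bW_j+2\bY_j$ and $\zeta_j+2\bY_j$ are less than $B$. Reading the base-$B$ digits modulo $2$ therefore decodes $\Enc_3$ without error.

We have $\bW_j+2\bY_j=(\bW_j\bmod2)+2(\lfloor\bW_j/2\rfloor+\bY_j)$, and $\bW\bmod2=\bZ$. A shift by at most $N_0/2$ moves the law of $\bY_j$ by at most $N_02^{-b-1}$. Conditioning on $\bW$ gives
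\[
\dtv(\bS_\bD,\Enc_3(\bZ))\le M'N_02^{-b-1}\le2^{-\lambda}/2 .
\]
The theorem follows with $\Enc=\Enc_3\circ\Enc_2\circ\Sim$ and the composition of the three decoders. \qed

\subsection{Proof of Theorem~\ref{thm:vec}}

Only the last step changes. For nonzero $u\in\F_2^{M'}$, let $u^-$ be $u$ with its last $1$ changed to $0$. Let $\cI$ be the smallest set that contains $\cU$ and the unit vectors and is closed under $u\mapsto u^-$. Then $d=|\cI|$ is polynomial. Write $\mathbf e_u$, $u\in\cI$, for the standard basis vectors in dimension $d$.

The linear map $\Phi:\F_2^{\cI}\to\F_2^{M'}$ with $\Phi(\mathbf e_u)=u$ is onto. Its kernel contains
\[
\mathbf e_0\qquad\text{and}\qquad\mathbf e_u+\mathbf e_{u^-}+\mathbf e_{u+u^-}\quad(u\in\cI,\ |u|\ge2).
\]
These $d-M'$ vectors are triangular when $\cI$ is ordered by weight, so they form a basis of the kernel.

Let $\bW\in\Z^{\cI}$ be the integer sum of the vectors $\mathbf e_{\bZ_i}$ and of a uniformly random subset of this basis. Given $\bZ$, the vector $\bW\bmod2$ is uniform on $\Phi^{-1}(\bZ)$. Put $\bS_\bD=\bW+2\bY$, where $\bY$ has independent $\mathrm{Bin}(4^b,1/2)$ coordinates. This is a sum of at most $N_0+d+d4^b$ independent nonnegative vectors of $\ell_1$ norm at most $3$.

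Let $\Enc_3(\zeta)$ be a uniform element of $\Phi^{-1}(\zeta)$, viewed as an integer vector, plus $2\bY$. It is decoded by reducing modulo $2$ and applying $\Phi$. By unimodality, a unit shift moves $\mathrm{Bin}(4^b,1/2)$ by its largest probability, which is at most $2^{-b}$. The entries of $\bW$ are at most $N_0+d$. Hence
\[
\dtv(\bS_\bD,\Enc_3(\bZ))\le d(N_0+d)2^{-b}.
\]
The encoder samples each binomial to within $O(2^{-b})$ in time $\poly(b)$ by rounding a Gaussian with the same mean and variance \cite[Theorem 7.1]{CGS11}. This approximation does not affect decoding. Taking $b=\lambda+O(\log(d+N_0))$ completes the proof. \qed

\section{Lower bounds}\label{sec:lower}

\subsection{Completeness: Proof of Theorem~\ref{thm:complete}}

It is clear that (ii) implies (i).

\medskip\noindent{\bf (i) implies (iii).}
To learn $\bD\in\cD_s$, apply Theorem~\ref{thm:main} with decoding error $\eps/3$. Encode the draws from $\bD$ independently, and give them to the $\A$-sum learner with parameters $\eps/3$ and $\delta/2$. If the learner returns $\bH$, output $\Dec(\bH)$.

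The learner uses $q\le\poly(s,\lambda,1/\eps,1/\delta)$ draws. So some $\lambda=O(\log(s/(\eps\delta)))$ satisfies $(q+1)2^{-\lambda}\le\min\{\delta/2,\eps/3\}$. When the construction succeeds, the learner's input is within $q2^{-\lambda}$ of $q$ independent draws from $\bS_\bD$. Thus $\dtv(\bH,\bS_\bD)\le\eps/3$ with probability at least $1-\delta$, and then
\[
\dtv(\Dec(\bH),\bD)\le\dtv(\bH,\bS_\bD)+\dtv(\bS_\bD,\Enc(\bD))+\dtv(\Dec(\Enc(\bD)),\bD)\le\eps .
\]

\noindent{\bf (iii) implies (ii).}
Round the cumulative probabilities of each summand to multiples of $2^{-\lambda}$. This moves the sum by at most $Nk2^{-\lambda}$. The rounded sum can be sampled by comparing $N$ random $\lambda$-bit strings with fixed thresholds and adding the $N$ selected integers. Comparison and iterated addition are in logarithmic space. So the rounded sum, written in binary, lies in $\cD_s$ for some $s$ that is polynomial in $\lambda$ and the size bound.

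Run the learner for $\cD_s$ on the given draws, with parameters $\eps/2$ and $\delta/2$. As before, a logarithmic $\lambda$ makes $Nk2^{-\lambda}$ times the number of draws smaller than both $\eps/2$ and $\delta/2$. The set $\A$ is never used. \qed

\subsection{Hardness: Proof of Theorem~\ref{thm:hard}}

As in \cite{KMR94}, we use a learned sampler to predict a pseudorandom function at a new point. Take $\Gamma$ from Fact~\ref{fact:comp}, and apply the second part of that fact to $h(\kappa,u)=(u,\Gamma_\kappa(u))$. Let $\bD_\kappa$ be the law of $\hat h((\kappa,u),r)$ for uniform $u$ and $r$. Since $\hat h$ is cubic, $\bD_\kappa\in\cD_s$ for some $s=\poly(n)$.

Apply Theorem~\ref{thm:main} with $\lambda=n$ and $\eps=\gamma/2$, and write $\bS_\kappa$ for $\bS_{\bD_\kappa}$. These $2^n$ sums form the hard family. They have size $\poly(n)$, and $k\ge M'\ge n$. Suppose that a learner as in the theorem exists and uses $q$ draws. Consider this experiment:
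\begin{enumerate}
\item Choose $\kappa,u_1,\dots,u_q$ uniformly.
\item Run the learner on $\Enc(\hat h((\kappa,u_i),\bU))$ for $i\in[q]$, with fresh randomness each time, and obtain $\bH$.
\item Draw $\omega$ from $\bH$. Declare a \emph{forgery} if $\Rec(\Dec(\omega))=(u,\Gamma_\kappa(u))$ for some $u\notin\{u_1,\dots,u_q\}$.
\end{enumerate}

For fixed $\kappa,u_1,\dots,u_q$, let $\mathcal W$ be the set of values $\omega$ that give a forgery. If the construction succeeded, then
\[
\Pr[\bS_\kappa\in\mathcal W]\ \ge\ 1-\gamma/2-(q+1)2^{-n}-o(1)\ =\ 1-\gamma/2-o(1).
\]
The learner's input is within $q2^{-n}$ of true draws from $\bS_\kappa$. So with probability at least $\gamma-o(1)$ we have $\dtv(\bH,\bS_\kappa)\le1-\gamma$, and then $\Pr[\bH\in\mathcal W]\ge\gamma/2-o(1)$. A forgery therefore has probability at least $\gamma^2/2-o(1)$.

Given $\kappa$ and the $u_i$, the experiment is a randomized polynomial-size circuit applied to the $q$ values of $\hat h$. Replace these values, one at a time, by $\Sim(u_i,\Gamma_\kappa(u_i))$. By Fact~\ref{fact:comp}, the probability of a forgery changes negligibly. The new experiment uses $\Gamma_\kappa$ only as an oracle. With a uniformly random function as the oracle, a forgery has probability at most $2^{-n}$. This contradicts pseudorandomness.

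For vector sums, use Theorem~\ref{thm:vec} instead. Both $d$ and $\log N$ are $\poly(n)$, and the argument is unchanged.

For the last statement, suppose that $\Gamma$ is in $\NC^1$ and that circuits of size $2^{n^{c'}}$ distinguish it from a random function with advantage $o(1)$, for some $0<c'<1$. Take $\hat h=h$, with $\Sim$ and $\Rec$ the identity. The size is at most $n^C$ for a constant $C$. If $c<c'/C$, then the experiment takes time $2^{o(n^{c'})}$ and $q2^{-n}=o(1)$, so the same contradiction follows. \qed

\subsection{Distance and entropy: Proof of Theorem~\ref{thm:tv}}

Let $\bD_0,\bD_1\in\cD_s$. Applying $\Enc$ does not increase their distance, and applying $\Dec$ afterwards restores each of them to within $\eps$. Hence
\[
\big|\dtv(\bS_{\bD_0},\bS_{\bD_1})-\dtv(\bD_0,\bD_1)\big|\le2\eps+2^{1-\lambda}.
\]
The tables are efficiently computable, so this gives one reduction. The rounding argument in the proof of Theorem~\ref{thm:complete} gives the other.

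Write $\Ent$ for Shannon entropy in bits. Dvir, Gutfreund, Rothblum and Vadhan \cite{DGRV11} proved that estimating $\Ent(f(\bU))$ to within any fixed additive constant, for a given cubic $f:\F_2^{n_0}\to\F_2^m$, is $\SZKL$-hard. Apply Lemma~\ref{lem:binary} to $f$ with $\eps=1/(2m)$, and pass to integers as in the proof of Theorem~\ref{thm:main}. Let $\bS_f$ be the resulting sum, and let $\Enc'=\Enc_3\circ\Enc_2$.

The laws of $\Enc_2(y)$ are translates of one another, and $\Enc_3$ adds exactly $M'b$ bits of entropy. So $\Ent(\Enc'(y))$ does not depend on $y$. It follows that $\Ent(\Enc'(f(\bU)))-\Ent(\Enc'(0))$ is the mutual information between $f(\bU)$ and its encoding. By Fano's inequality, this is within $1+\eps m\le2$ of $\Ent(f(\bU))$.

Both $\bS_f$ and $\Enc'(f(\bU))$ take values in $[0,B^{M'})$, and they are $2^{-\lambda}$-close. Their entropies thus differ by at most $1+2^{-\lambda}M'(b+2)$, which is at most $2$ for a suitable logarithmic $\lambda$. The same holds for the zero map. Therefore $\Ent(\bS_f)-\Ent(\bS_0)$ is within $6$ of $\Ent(f(\bU))$. \qed

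\subsection{The decoding error: Proof of Proposition~\ref{prop:tight}}

The proof makes the malleability argument of Section~\ref{sec:tech} quantitative; compare \cite{AIK09,AIK20}. Put $\eta=\eps+2^{-\lambda}$. We may assume that $2\eta+2^{-n}\le1/2$, since otherwise the claim is immediate.

For $\theta,\theta'\in\F_{2^n}$, let $\bD$ be uniform on the line $\{(u,\theta u+\theta'):u\in\F_{2^n}\}$, padded with zeros. Each output bit is an affine function of $n$ bits, so $\bD\in\cD_s$. The variable $\Dec(\bS_\bD)$ is $\eta$-close to $\bD$. Two independent copies of $\bS_\bD$ therefore decode differently with probability at least $1-2\eta-2^{-n}\ge1/2$.

Pass from one copy to the other by replacing the summands one at a time. Every intermediate sum has the law of $\bS_\bD$, and some two consecutive sums decode differently with probability at least $1/(2N)$. With probability at least $1/(2N)-2\eta$, they decode to two distinct points of the line. Consecutive sums differ by an element of $\A-\A$. So the list
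\[
\mathcal L(\omega)=\{\Dec(\omega-a+a'):a,a'\in\A\}
\]
contains two points of the line with probability at least $1/(2N)-2\eta$ when $\omega$ is drawn from $\bS_\bD$. When $\omega$ is drawn from $\Enc(\bD)$, this probability is at least $1/(2N)-2\eta-2^{-\lambda}$.

Now choose $\theta$ and $\theta'$ uniformly, choose a uniform point $y$ of the line, and let $\omega=\Enc(y)$. Given $y$ and $\omega$, the slope $\theta$ is still uniform. So each point other than $y$ lies on the line with probability at most $2^{-n}$. The list therefore contains two points of the line with probability at most $|\A|^22^{-n}$. Comparing the two bounds proves the proposition. \qed

\begin{thebibliography}{DDKT16}

\bibitem[AIK06a]{AIK06a} B. Applebaum, Y. Ishai and E. Kushilevitz. Cryptography in $\NC^0$. \emph{SIAM J. Comput.} 36(4), 2006.

\bibitem[AIK06b]{AIK06b} B. Applebaum, Y. Ishai and E. Kushilevitz. Computationally private randomizing polynomials and their applications. \emph{Computational Complexity} 15(2), 2006.

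\bibitem[AIK09]{AIK09} B. Applebaum, Y. Ishai and E. Kushilevitz. Cryptography with constant input locality. \emph{J. Cryptology} 22(4), 2009.

\bibitem[AIK$^+$20]{AIK20} S. Agrawal, Y. Ishai, E. Kushilevitz, V. Narayanan, M. Prabhakaran, V. Prabhakaran and A. Rosen. Cryptography from one-way communication: On completeness of finite channels. In \emph{ASIACRYPT}, 2020.

\bibitem[BEG25]{BEG25} N. Bitansky, S. Erabelli and R. Garg. Additive randomized encodings from public key encryption. Cryptology ePrint Archive 2025/104.

\bibitem[BEGI25]{BEGI25} N. Bitansky, S. Erabelli, R. Garg and Y. Ishai. Shuffling is universal: Statistical additive randomized encodings for all functions. Cryptology ePrint Archive 2025/1442.

\bibitem[CGS11]{CGS11} L. Chen, L. Goldstein and Q.-M. Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.

\bibitem[DDKT16]{DDKT16} C. Daskalakis, A. De, G. Kamath and C. Tzamos. A size-free CLT for Poisson multinomials and its applications. In \emph{STOC}, 2016. arXiv:1511.03641.

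\bibitem[DDO$^+$13]{DDO13} C. Daskalakis, I. Diakonikolas, R. O'Donnell, R. Servedio and L.-Y. Tan. Learning sums of independent integer random variables. In \emph{FOCS}, 2013.

\bibitem[DDS12]{DDS12} C. Daskalakis, I. Diakonikolas and R. Servedio. Learning Poisson binomial distributions. In \emph{STOC}, 2012.

\bibitem[DGRV11]{DGRV11} Z. Dvir, D. Gutfreund, G. Rothblum and S. Vadhan. On approximating the entropy of polynomial mappings. In \emph{Innovations in Computer Science}, 2011.

\bibitem[DKS16]{DKS16} I. Diakonikolas, D. Kane and A. Stewart. The Fourier transform of Poisson multinomial distributions and its algorithmic applications. In \emph{STOC}, 2016.

\bibitem[DKT15]{DKT15} C. Daskalakis, G. Kamath and C. Tzamos. On the structure, covering, and learning of Poisson multinomial distributions. In \emph{FOCS}, 2015.

\bibitem[DL01]{DL01} L. Devroye and G. Lugosi. \emph{Combinatorial Methods in Density Estimation}. Springer, 2001.

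\bibitem[DLS18]{DLS18} A. De, P. Long and R. Servedio. Learning sums of independent random variables with sparse collective support. In \emph{FOCS}, 2018. arXiv:1807.07013.

\bibitem[FGJW23]{FGJW23} W. Feng, H. Guo, M. Jerrum and J. Wang. A simple polynomial-time approximation algorithm for the total variation distance between two product distributions. \emph{TheoretiCS} 2, 2023.

\bibitem[GGM86]{GGM86} O. Goldreich, S. Goldwasser and S. Micali. How to construct random functions. \emph{J. ACM} 33(4), 1986.

\bibitem[HIKR23]{HIKR23} S. Halevi, Y. Ishai, E. Kushilevitz and T. Rabin. Additive randomized encodings and their applications. In \emph{CRYPTO}, 2023.

\bibitem[HRV13]{HRV13} I. Haitner, O. Reingold and S. Vadhan. Efficiency improvements in constructing pseudorandom generators from one-way functions. \emph{SIAM J. Comput.} 42(3), 2013.

\bibitem[IK02]{IK02} Y. Ishai and E. Kushilevitz. Perfect constant-round secure computation via perfect randomizing polynomials. In \emph{ICALP}, 2002.

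\bibitem[KMR$^+$94]{KMR94} M. Kearns, Y. Mansour, D. Ron, R. Rubinfeld, R. Schapire and L. Sellie. On the learnability of discrete distributions. In \emph{STOC}, 1994.

\end{thebibliography}
\end{document}
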